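\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Shifted prime steps in the prime lattice]{Shifted prime steps in the prime lattice: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and L\^e proved that every relatively dense subset of $\calP^d$, where $\calP$ is the set of primes, contains a homothetic copy of any finite configuration with step $p-1$ (or $p+1$) for some prime $p$. We give a short proof, which samples a random Hales--Jewett cube of prime points and applies the Cauchy--Schwarz inequality once. It also gives a lower bound of the correct order for the number of such copies.
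\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and statement of the result}

Furstenberg and Katznelson \cite{FK78}, extending Szemer\'edi's theorem \cite{Sz}, showed that a subset of $\Z^d$ of positive upper density contains a set $a+tH=\{a+th: h\in H\}$ with $t\geq 1$, for any given finite $H\subset\Z^d$. We call $t$ the \emph{step}. It can be required to be one less, or one more, than a prime. This is due to Bergelson--Leibman--Ziegler \cite{BLZ} and Frantzikinakis--Host--Kra \cite{FHK13}; see \cite{FHK07,WZ} for the case $d=1$.

Write $\calP$ for the set of primes and $\pi(N)$ for the number of primes up to $N$. A set $A\subseteq\calP^d$ has \emph{positive relative upper density} if $\limsup_{N\to\infty}|A\cap[1,N]^d|/\pi(N)^d>0$. Such sets also contain homothetic copies of every finite $H$. This is the Green--Tao theorem \cite{GT08} when $d=1$. For general $d$ it was proved by Cook--Magyar--Titichetrakun \cite{CMT} and Tao--Ziegler \cite{TZ}, and then by Fox--Zhao \cite{FZ} with a short sampling argument.

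The two lines of work were joined by L\^e and Wolf \cite{LW} in dimension one, where they also treated polynomial configurations, and by Le and L\^e \cite{LL} in all dimensions. The purpose of this note is to give a simpler proof of the latter result.

\begin{theorem}[Le--L\^e]\label{thm:main}
Suppose that $A\subseteq\calP^d$ has positive relative upper density, that $h_1,\dots,h_k\in\Z^d$, and that $\eps\in\{1,-1\}$. Then there are $a\in\Z^d$ and a prime $p$ with $a+(p-\eps)h_j\in A$ for all $1\le j\le k$.
\end{theorem}

Le and L\^e also bound the number of configurations from below. One more paragraph of our argument gives the following.

\begin{theorem}\label{thm:count}
Let $H\subset\Z^d$ be finite and nonempty, let $\Omega_1,\dots,\Omega_d$ be its coordinate projections, and put $s=|\Omega_1|+\dots+|\Omega_d|$. For each $\delta>0$ there are $c>0$ and $N_0$ with the following property. If $N\ge N_0$, $\eps\in\{1,-1\}$, and $A\subseteq(\calP\cap[1,N])^d$ satisfies $|A|\geq\delta\pi(N)^d$, then $a+(p-\eps)H\subseteq A$ for at least
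\[
c\,\frac{N^{d+1}}{(\log N)^{s+1}}
\]
pairs $(a,p)$ with $a\in\Z^d$ and $p\leq N$ prime.
\end{theorem}

This order of magnitude is best possible, as one sees by applying Theorem \ref{thm:gtz} below to the $s+1$ forms $p$ and $a_i+\omega(p-\eps)$, $\omega\in\Omega_i$. The lower bound in \cite[Section 3]{LL} is $o(N^{d+1}/(\log N)^{s+1})$.

\subsection{Idea of the proof}

The proof in \cite{LL} has two stages. It produces many configurations from Tao and Ziegler's weighted correspondence principle. It then shows, by $k$ rounds of the Cauchy--Schwarz and van der Corput inequalities, that their number hardly changes when the step is weighted by the primes. We need neither stage.

Our starting point is the argument of Fox and Zhao \cite{FZ}. They pick a random grid $a+r\{1,\dots,\ell\}^d$ of prime points, show by a second moment estimate that $A$ fills a positive proportion of it, and find a configuration inside the grid. Its step is one of $r,2r,\dots,\ell r$. One would like to arrange beforehand that all these numbers are shifted primes, but that is a problem of twin prime type.

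The obstacle disappears if we replace the grid by the cube
\[
a+r_1H+\dots+r_nH .
\]
The density Hales--Jewett theorem finds a configuration in any dense subset of this cube, and its step is a sum of distinct $r_j$. No two of these sums are proportional as linear forms. Hence the theorem of Green, Tao and Ziegler lets us demand at the outset that \emph{all} of them be shifted primes, and the step then needs no further attention.

The sampling scheme and its second moment estimate come from \cite{FZ}. The fact that $\calP\pm1$ contains all subset sums of $n$ suitable integers appears in \cite{GT10}, and Bergelson, Leibman and Ziegler \cite{BLZ} combined it with the IP Szemer\'edi theorem \cite{FK85} to handle dense subsets of $\Z^d$. What we add is to sample the prime points and the prime subset sums together.

We quote two results, both stated in Section \ref{sec:prelim}. One is the Green--Tao--Ziegler theorem, on which \cite{TZ,FZ,LL} also rest. The other is the density Hales--Jewett theorem. The proof is in Section \ref{sec:main}, apart from the second moment estimate, which is in Section \ref{sec:prop}. The density Hales--Jewett theorem is stronger than the theorem of \cite{FK78} used in \cite{LL}, but the simplification does not depend on this. An appendix, not needed for the rest of the paper, shows that \cite{FK78} can take its place in our proof of Theorem \ref{thm:main}.

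\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and use $\E$ for the average over a finite set. Given large parameters $w$ and $N$, put
\[
W=\prod_{p\le w}p,\qquad L=\frac NW,\qquad \lambda=\frac{\phi(W)}{W}\log N .
\]
For $b$ coprime to $W$ with $|b|\le W$, define $\nu_b:\Z\to\{0,\lambda\}$ by
\[
\nu_b(m)=\lambda\cdot 1_{\calP}(|Wm+b|).
\]
The absolute value spares us any discussion of signs. The symbol $o(1)$ stands for a quantity that can be made as small as we wish by taking first $w$ large, and then $N$ large in terms of $w$. These estimates are always uniform in the residues $b$ and in the set $A$.

A \emph{box} is a product of intervals of integers, each lying in $[-2L,2L]$ and having at least $\kappa L$ elements, where $\kappa>0$ is independent of $w$ and $N$. A finite system of linear forms with integer coefficients is \emph{non-degenerate} if the forms are nonzero and no two are proportional. An invertible change of variables preserves this property.

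\subsection{The density Hales--Jewett theorem}

Let $H\subset\Z^d$ be a set of $k\ge1$ column vectors. We view a word $x\in H^n$ as a $d\times n$ matrix with columns in $H$. Let $U=\{0,1\}^n\setminus\{0\}$, viewed as a set of row vectors. A \emph{combinatorial line} is a set
\[
\{g+hu: h\in H\}\subseteq H^n,
\]
where $u\in U$, and $g$ is a matrix whose $j$th column is $0$ if $u_j=1$ and lies in $H$ if $u_j=0$. There are at most $(k+1)^n$ such lines.

\begin{theorem}[Furstenberg--Katznelson \cite{FK91}]\label{thm:dhj}
If $\eta>0$ and $n$ is large enough in terms of $k$ and $\eta$, then every subset of $H^n$ with at least $\eta k^n$ elements contains a combinatorial line.
\end{theorem}

Elementary proofs are given in \cite{Pol} and, very briefly, in \cite{DKT}.

\subsection{Linear forms condition}

The next result is the Main Theorem of \cite{GT10}, in the counting form stated there as Conjecture 1.4. Its hypotheses were proved in \cite{GT12,GTZ}.

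\begin{theorem}[Green--Tao--Ziegler]\label{thm:gtz}
Fix affine forms $\theta_1,\dots,\theta_J:\Z^D\to\Z$ whose linear parts are a non-degenerate system. Uniformly for convex bodies $K\subseteq[-R,R]^D$, the number of $v\in K\cap\Z^D$ with all $\theta_j(v)\in\calP$ is
\[
\Big(\beta_\infty\prod_p\beta_p+o_{R\to\infty}(R^D)\Big)(\log R)^{-J}.
\]
Here $\beta_\infty$ is the volume of the part of $K$ where all $\theta_j$ are positive, and $\beta_p$ is $(1-1/p)^{-J}$ times the proportion of $v\in(\Z/p\Z)^D$ at which no $\theta_j$ vanishes.
\end{theorem}

We use it through the following standard consequence.

\begin{proposition}\label{prop:lf}
Fix a non-degenerate system $\psi_1,\dots,\psi_J$ in $D$ variables. For any box $Q\subset\Z^D$,
\[
\E_{v\in Q}\prod_{j=1}^J\nu_{b_j}(\psi_j(v))=1+o(1).
\]
\end{proposition}

\begin{proof}
Fix $w$; there are then finitely many choices of the $b_j$. Apply Theorem \ref{thm:gtz}, with $R=2L$ and $K$ the convex hull of $Q$, to the forms $\pm(W\psi_j+b_j)$, and add over the $2^J$ choices of signs. The $\beta_p$ do not depend on the signs, and the $\beta_\infty$ add up to $\operatorname{vol}K\sim|Q|$. So the average tends to $(\phi(W)/W)^J\prod_p\beta_p$ as $N\to\infty$.

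For $p\le w$ we have $\beta_p=(1-1/p)^{-J}$, and these factors cancel $(\phi(W)/W)^J$. If $w$ is large and $p>w$, the system remains non-degenerate modulo $p$. Each $W\psi_j+b_j$ then vanishes with probability $1/p$, and any two vanish with probability $1/p^2$. Inclusion--exclusion gives $\beta_p=1+O_J(p^{-2})$, so the limit is $1+O_J(1/w)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:count}}\label{sec:main}

We rely on the following proposition, whose proof is postponed to Section \ref{sec:prop}. It says that variables not seen by a bounded function can be averaged out.

\begin{proposition}\label{prop:avg}
Fix a non-degenerate system of forms $\psi_j(y,z)$ in two groups of variables $y$ and $z$. Let $F(y,z)=\prod_j\nu_{b_j}(\psi_j(y,z))$, and let $F_0(y)$ be the product of those factors whose form does not involve $z$. For boxes $Y$ and $Z$, uniformly in $f:Y\to[0,1]$,
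\[
\E_{y\in Y,\,z\in Z}\,f(y)F(y,z)=\E_{y\in Y}\,f(y)F_0(y)+o(1).
\]
\end{proposition}

Let $H,\delta,\eps,A$ be as in Theorem \ref{thm:count}, and put $k=|H|$. The set in Theorem \ref{thm:main}, intersected with $[N]^d$, is such an $A$ for some $\delta>0$ and infinitely many $N$. Put $\eta=4^{-d}\delta/2$ and fix $n\ge2$ for which Theorem \ref{thm:dhj} holds. Let $C\ge2$ bound the absolute values of the coordinates of the points of $H$, and set
\[
I=\Z\cap[-2L,2L],\qquad M=\lfloor L/(Cn)\rfloor .
\]

\subsection{The $W$-trick}\label{sec:w}

All but at most $dw\pi(N)^{d-1}$ points of $A$ have every coordinate coprime to $W$. By the pigeonhole principle there is therefore $b\in[W]^d$, with coordinates coprime to $W$, such that
\[
A'=\{y\in\Z^d: Wy+b\in A\}\subseteq[0,L]^d
\]
has at least $(\delta-o(1))(\pi(N)/\phi(W))^d$ elements. By the prime number theorem $\lambda^d|A'|\ge(\delta-o(1))L^d$, and so
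\begin{equation}\label{eq:dense}
\E_{y\in I^d}\,1_{A'}(y)\prod_{i=1}^d\nu_{b_i}(y_i)=\frac{\lambda^d|A'|}{|I|^d}\ge2\eta-o(1).
\end{equation}

\subsection{A random cube}\label{sec:cube}

In what follows, $\E_{a,r}$ is the average over column vectors $a\in I^d$ and $r\in[M]^n$. The pair $(a,r)$ determines the cube $\{a+xr: x\in H^n\}$, and we give it the weight
\[
F(a,r)=\prod_{u\in U}\nu_\eps(ur)\;\prod_{i=1}^d\prod_{\xi\in\Omega_i^n}\nu_{b_i}(a_i+\xi r),
\]
where the $\xi$ are row vectors. The forms appearing here are a non-degenerate system. Indeed, distinct vectors of $U$ are not proportional, while $a_i+\xi r$ has coefficient $1$ at $a_i$ and involves no other coordinate of $a$. Proposition \ref{prop:lf} gives
\begin{equation}\label{eq:mass}
\E_{a,r}F(a,r)=1+o(1).
\end{equation}

Fix $x\in H^n$, with rows $x_i\in\Omega_i^n$, and substitute $y=a+xr$. The coordinates of $xr$ are at most $CnM\le L$ in absolute value, so $y\in A'$ forces both $a$ and $y$ to lie in $I^d$. Hence
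\[
\E_{a,r}\,1_{A'}(a+xr)F(a,r)=\E_{y\in I^d,\,r\in[M]^n}\,1_{A'}(y)F(y-xr,r).
\]
The forms are now $ur$ and $y_i+(\xi-x_i)r$. Those not involving $r$ are exactly $y_1,\dots,y_d$. By Proposition \ref{prop:avg} and \eqref{eq:dense},
\begin{equation}\label{eq:point}
\E_{a,r}\,1_{A'}(a+xr)F(a,r)\ge2\eta-o(1).
\end{equation}

\subsection{Finding a configuration}\label{sec:find}

Let $B(a,r)=\{x\in H^n: a+xr\in A'\}$, and let $G$ be the set of $(a,r)$ for which $B(a,r)$ has density at least $\eta$ in $H^n$. This density is always at most $\eta+1_G(a,r)$. Averaging \eqref{eq:point} over $x$ and using \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:good}
\E_{a,r}\,1_G(a,r)F(a,r)\ge\eta-o(1).
\end{equation}
So, for suitable $w$ and all large $N$, there is $(a,r)\in G$ with $F(a,r)\neq0$. By Theorem \ref{thm:dhj}, $B(a,r)$ contains a line $\{g+hu:h\in H\}$. With $y=a+gr$ and $t=ur\ge1$, this says that $y+tH\subseteq A'$. Since $\nu_\eps(t)$ is a factor of $F(a,r)$, the positive integer $p=Wt+\eps$ is prime, and
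\[
(Wy+b)+(p-\eps)H\subseteq A .
\]
This proves Theorem \ref{thm:main}. \qed

\subsection{Counting the configurations}

Let $f(y,t)=\prod_{h\in H}1_{A'}(y+th)$. By \eqref{eq:good} and the pigeonhole principle, there is a single line $\{g+hu:h\in H\}$ such that
\[
\E_{a,r}\,f(a+gr,ur)F(a,r)\ge\eta(k+1)^{-n}-o(1).
\]
By symmetry we may assume $u_1=1$. Make the change of variables
\[
y=a+gr,\qquad t=ur,\qquad z=(r_2,\dots,r_n),
\]
which is invertible over $\Z$. Every nonzero term of the average has $(y,t,z)$ in the box $I^d\times[nM]\times[M]^{n-1}$, which has $n$ times as many points as $I^d\times[M]^n$. As $fF\ge0$, the average of $fF$ over the new box is at least $\sigma-o(1)$, where $\sigma=\eta(k+1)^{-n}/n$.

A linear form in $r$ is free of $z$ exactly when its coefficient vector is a multiple of $u$. Among the forms $u'r$ with $u'\in U$, this leaves only $t$. Let $g_i$ be the $i$th row of $g$, whose first entry is $0$. The form $y_i+(\xi-g_i)r$ is free of $z$ exactly when $\xi=g_i+\omega u$, and such a vector lies in $\Omega_i^n$ exactly when $\omega\in\Omega_i$. Proposition \ref{prop:avg} therefore gives
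\[
\E_{y\in I^d,\,t\in[nM]}\,f(y,t)\,\nu_\eps(t)\prod_{i=1}^d\prod_{\omega\in\Omega_i}\nu_{b_i}(y_i+\omega t)\ge\sigma-o(1).
\]
Fix $w$, depending only on $H$ and $\delta$, so that the right side is at least $\sigma/2$ for all large $N$. Each term on the left is at most $(\log N)^{s+1}$, so the number of nonzero terms is at least
\[
\frac{\sigma}{2}\cdot\frac{|I|^d\,nM}{(\log N)^{s+1}}\ge c\,\frac{N^{d+1}}{(\log N)^{s+1}}
\]
for some $c=c(H,\delta)>0$. Distinct nonzero terms give distinct pairs $(Wy+b,\,Wt+\eps)$ of the required kind, and $Wt+\eps\le N/2+1\le N$. This proves Theorem \ref{thm:count}. \qed

\section{Proof of Proposition \ref{prop:avg}}\label{sec:prop}

This is the second moment argument of \cite[Lemma 5]{FZ}, written for a general system of forms. Write $F(y,z)=F_0(y)F_1(y,z)$, so that every form in $F_1$ involves $z$. By the Cauchy--Schwarz inequality,
\[
\Big|\E_y\,f(y)F_0(y)\big(\E_zF_1(y,z)-1\big)\Big|^2\le\E_yF_0(y)\cdot\E_yF_0(y)\big(\E_zF_1(y,z)-1\big)^2 .
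\]
The first factor on the right is $1+o(1)$ by Proposition \ref{prop:lf}. The second equals
\[
\E_{y,z,z'}F_0(y)F_1(y,z)F_1(y,z')-2\,\E_{y,z}F(y,z)+\E_yF_0(y),
\]
where $z'$ also ranges over $Z$. The system in the first of these averages is non-degenerate. Two forms from $F_0(y)F_1(y,z)$, or two from $F_0(y)F_1(y,z')$, are non-proportional by hypothesis. In any other pair, one form involves $z$ and the other does not. Thus Proposition \ref{prop:lf} applies to all three averages, and the second factor is $1-2+1+o(1)=o(1)$. \qed

\appendix
\section{Using only the multidimensional Szemer\'edi theorem}

Sections \ref{sec:w}--\ref{sec:find} use the pair $(H^n,U)$ only through the property in the next lemma. Given any pair $(X,U)$ with this property, replace $H^n$ by $X$ and $\Omega_i^n$ by the set of $i$th rows of members of $X$, and let $C$ bound the entries of these matrices. The proof of Theorem \ref{thm:main} is otherwise unchanged. We now derive the lemma from \cite{FK78}, without Theorem \ref{thm:dhj}.

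\begin{lemma}
Let $H=\{h_1,\dots,h_k\}\subset\Z^d$ and $\eta>0$. For some $n$ there are a finite nonempty set $X$ of $d\times n$ integer matrices, and a finite set $U\subset\Z_{\ge0}^n$ of nonzero, pairwise non-proportional row vectors, with the following property. Every $B\subseteq X$ with $|B|\ge\eta|X|$ contains a set $\{g+hu:h\in H\}$, where $u\in U$ and $g$ is an integer matrix.
\end{lemma}

The proof combines a standard union bound with the substitution familiar from the deduction of \cite{FK78} from hypergraph removal (see \cite{Sol}).

\begin{proof}
Enlarging $H$ if necessary, assume $|H|=k\ge2$. By \cite{FK78} there is $\ell\ge2$ such that every subset of $[\ell]^d$ of density at least $\eta/2$ contains a set $y+mH$ with $y\in\Z^d$ and $m\ge1$. Necessarily $m\le\ell$. Put $\gamma=\eta/(8\ell^{d+1})$.

A \emph{cylinder intersection} in $[q]^k$ is a set $S_1\cap\dots\cap S_k$, where membership of $v$ in $S_j$ does not depend on $v_j$. There are at most $2^{kq^{k-1}}$ of them. For large $q$ we have $\ell\,2^{kq^{k-1}}(1-1/\ell)^{\gamma q^k}<1$. A random choice therefore yields a colouring $\chi:[q]^k\to[\ell]$ that takes every value on every cylinder intersection of size at least $\gamma q^k$.

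Let $n=kq$, and label the standard basis row vectors of $\Z^n$ as $e_{i,j}$ with $i\in[k]$, $j\in[q]$. For $v\in[q]^k$ put $e_v=\sum_i e_{i,v_i}$. Take $U=\{\chi(v)e_v: v\in[q]^k\}$, whose members have distinct supports. Take $X$ to be the set of all $d\times n$ matrices with entries in $[T]$, where $T$ is large in terms of everything chosen so far.

Let $|B|\ge\eta|X|$ and fix $v$. On average over $x\in X$, the set $\{y\in[\ell]^d: x+ye_v\in B\}$ has density at least $3\eta/4$, since $T$ is large. It thus has density at least $\eta/2$ for at least $\eta|X|/4$ matrices $x$. Each such $x$ yields a pair $(g,m)$ with $m\in[\ell]$ and
\begin{equation}\label{eq:app}
g+mh_je_v\in B\qquad(1\le j\le k).
\end{equation}
A given pair arises from at most $\ell^d$ matrices $x$, because $g+mh_1e_v-x\in[\ell]^de_v$. So \eqref{eq:app} holds for at least $\eta|X|/(4\ell^d)$ pairs.

Substituting $z=g+m\sum_ih_ie_{i,v_i}$ turns \eqref{eq:app} into
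\begin{equation}\label{eq:cyl}
z+m\sum_{i\ne j}(h_j-h_i)e_{i,v_i}\in B\qquad(1\le j\le k).
\end{equation}
Any such $z$ is within bounded distance of $X$, so it lies in a set of size at most $2|X|$ that does not depend on $v$. Summing over $v$, we find a single pair $(z,m)$ for which \eqref{eq:cyl} holds for at least $\gamma q^k$ values of $v$. These values form a cylinder intersection, as the $j$th condition does not involve $v_j$. One of them therefore has $\chi(v)=m$, and then \eqref{eq:app} is the desired conclusion with $u=me_v\in U$.
\end{proof}

\end{document}
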